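\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,esint,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\tr}{tr}

\title[The matrix $A_p$ bound and the matrix size]
{The matrix $A_p$ bound with sharp dependence on the matrix size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, Secondary 42B35, 47A30, 60G46}
\keywords{Matrix weights, Hilbert transform, dimensional growth,
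Haar shifts, martingales}

\begin{document}
\begin{abstract}
We determine how the matrix-weighted norm of the Hilbert transform $H$
depends jointly on the Roudenko characteristic and on the size of the
matrices. For all $1<p<\infty$, $d\ge2$ and $Q\ge1$,
\[
\sup_{[W]_{A_p}\le Q}\|H\|_{L^p(W)\to L^p(W)}
\asymp_p \min\{d^{1/2},Q^{1/p}\}\,Q^{1+1/[p(p-1)]},
\]
where $W$ runs over $d\times d$ weights and the constants depend only
on $p$. The upper bound extends to every Calder\'on--Zygmund operator on
$\R^n$, and the lower bound to the Riesz transforms.
\end{abstract}
\maketitle

\section{Introduction}

Let $1<p<\infty$ and $q=p/(p-1)$. The Hilbert transform $H$ is bounded
on $L^p(w)$ exactly when the scalar weight $w$ lies in $A_p$ \cite{HMW}.
Its norm is then at most a multiple of
$[w]_{A_p}^{\max\{1,1/(p-1)\}}$, and this power is optimal
\cite{Pet,Hy12}.

The matrix theory has a second parameter, the size of the matrices. A
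$d\times d$ matrix weight is a locally integrable, almost everywhere
positive definite function $W\colon\R^n\to\C^{d\times d}$, and
$\|f\|_{L^p(W)}=\|W^{1/p}f\|_{L^p}$. The weights for which $H$ is bounded
were described by Treil and Volberg \cite{TV}, Nazarov and Treil
\cite{NT}, and Volberg \cite{Vol}. We measure them by the characteristic
of Roudenko \cite{Rou},
\begin{equation}\label{eq:Ap}
[W]_{A_p}=\sup_I\fint_I\Bigl(\fint_I
\|W(x)^{1/p}W(y)^{-1/p}\|_{\op}^q\,dy\Bigr)^{p/q}dx,
\end{equation}
where $I$ runs over cubes with sides parallel to the axes. By a
Calder\'on--Zygmund operator we mean a scalar $L^2$-bounded operator whose
kernel satisfies the standard size and H\"older estimates. It acts on
vector functions componentwise. For such operators,
\begin{equation}\label{eq:known}
\|T\|_{L^p(W)\to L^p(W)}\le C_{n,p,d,T}\,[W]_{A_p}^{1+1/[p(p-1)]}.
\end{equation}
This is due to Nazarov, Petermichl, Treil, and Volberg \cite{NPTV} for
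$p=2$, and to Cruz-Uribe, Isralowitz, and Moen \cite{CIM} in general.

Domelevo, Petermichl, Treil, and Volberg \cite{DPTV} proved that the
exponent in \eqref{eq:known} is sharp at $p=2$. Jiao, Quan, Wu, and Xie
\cite[Theorem~1.1]{JQWX} settled all $p$. They showed that, for $T=H$ and
all large $Q$, there is a $2\times2$ weight with
\begin{equation}\label{eq:two}
[W]_{A_p}\le Q,\qquad \|T\|_{L^p(W)\to L^p(W)}\ge c\,Q^{1+1/[p(p-1)]},
\end{equation}
where $c>0$ is independent of $Q$. Bu, Yang, and Yuan obtained
\eqref{eq:two} for the Riesz transforms \cite[Corollary~1.2]{BYY1}. They
also treated non-degenerate convolution operators \cite{BYY1} and
weak-type bounds \cite{BYY2}.

In all of these results the size $d$ is fixed. We improve the lower bound
\eqref{eq:two} by a factor that grows with $d$, and we prove that this
factor is the best possible for every $p$, $d$ and $Q$. Put
\[
\mathcal N_p(d,Q)=\min\{d^{1/2},Q^{1/p}\}\,Q^{1+1/[p(p-1)]}.
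\]

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $n\ge1$.
\begin{enumerate}[\rm (i)]
\item Let $T$ be the Hilbert transform or a Riesz transform. For all
$d\ge2$ and $Q\ge1$ there is a $d\times d$ weight $W$ with
$[W]_{A_p}\le Q$ and
\[
\|T\|_{L^p(W)\to L^p(W)}\ge c_{n,p}\,\mathcal N_p(d,Q).
\]
\item Let $T$ be a Calder\'on--Zygmund operator on $\R^n$. For all
$d\ge1$ and all $d\times d$ weights $W\in A_p$,
\[
\|T\|_{L^p(W)\to L^p(W)}\le C_{n,p,T}\,\mathcal N_p(d,[W]_{A_p}).
\]
\end{enumerate}
The constants are positive and independent of $d$, $Q$ and $W$.
\end{theorem}

In particular, the best constant in \eqref{eq:known} for the Hilbert
transform is of order $\sqrt d$, whatever the value of $p$. For a given
$Q$, the largest norm grows with $d$ until $d\asymp Q^{2/p}$ and stays of
order $Q^q$ from then on. At $p=2$ the answer is
$Q^{3/2}\min\{d,Q\}^{1/2}$.

The theorem concerns the characteristic \eqref{eq:Ap}, which is the one
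used in \cite{CIM,JQWX,BYY1,BYY2}. The characteristics defined through
averaged matrices or averaged norms are equivalent to it only with
constants depending on $d$. For those there is no bound uniform in $d$;
see Gillespie, Pott, Treil, and Volberg \cite{GPTV} and also \cite{HLYY}.
We do not determine their dimensional growth here.

For the lower bound we take $W=(U^*U)^{p/2}$, where $U$ is a diagonal
matrix times a unipotent one. Weights of this form, with diagonal entries
that grow near a Cantor-type set, were used in \cite{BYY1}. Our $U$ has a
middle block of size $m$, and we insert $m$ independent oscillations
between consecutive generations of the Cantor set. Their contributions to
the $A_p$ characteristic add like a random walk and have size $\sqrt m$.
Their contributions to the Hilbert transform all have the same sign and
have size $m$. We evaluate the latter by Bourgain's separation of
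frequencies \cite{Bou}, which also underlies \cite{DPTV,JQWX}.

The main difficulty is the factor $\sqrt d$ in the upper bound. The
passage from sparse to bilinear convex body domination costs a factor $d$
in general, as Laukkarinen and Lorist showed \cite{LL}. We work instead
with the kernel $\langle f(y),g(x)\rangle$, which has rank at most $d$.
Condition \eqref{eq:Ap} leads to the mixed norm $L^p_x(L^q_y)$ of such
kernels. On a single cube, the trace of a block diagonal kernel of rank
$d$ can be $d^{1/q}$ times its mixed norm, and this exceeds $\sqrt d$ when
$p>2$. We therefore use all subcubes together. Theorem~\ref{thm:dec}
reproduces any $\C^d$-valued martingale from itself by localized scalar
kernels of total mass $O(\sqrt d)$, and these kernels obey a
John--Nirenberg estimate in two variables. The other entry of the minimum
follows from a short variant of Lerner's stopping argument \cite{Ler}.

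Section~\ref{sec:weight} constructs the weight and estimates its
characteristic. Section~\ref{sec:lower} introduces the test functions and
proves the lower bound. Section~\ref{sec:dec} contains the martingale
decomposition. Section~\ref{sec:upper} derives the upper bound and
completes the proof of Theorem~\ref{thm:main}.

We write $\langle u,v\rangle=v^*u$ for vectors and
$(f,g)=\int\langle f,g\rangle$ for functions. Averages are denoted by
$\langle f\rangle_I=\fint_If$ and
$\langle f\rangle_{s,I}=\langle|f|^s\rangle_I^{1/s}$. Implicit constants
may depend on $n$, $p$ and $T$, but never on the matrix size or the weight.

\section{Construction of the \texorpdfstring{$A_p$}{Ap} weight}
\label{sec:weight}

Fix a real number $K\ge4$ and integers $m,N$ with $1\le m\le K^2$ and
$N\ge2\max\{K^p,K^q\}$. Define $\alpha,\beta,\varepsilon>0$ by
\begin{equation}\label{eq:param}
\alpha^q=2(1-K^{-q}),\qquad \beta^p=2(1-K^{-p}),\qquad
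\varepsilon^2=\frac1{K\sqrt m}.
\end{equation}
Then $\alpha^q,\beta^p\ge3/2$ and $\varepsilon\sqrt m\le1$.

\subsection{Digits}
Let $M=N(m+1)$ and give $\Omega=\{0,\dots,5\}^M$ the uniform probability.
Write each position $t\in\{1,\dots,M\}$ as $t=j(m+1)+k$ with $0\le j<N$
and $1\le k\le m+1$. We call $j$ its \emph{generation} and $k$ its
\emph{type}. Digits of type $m+1$ are \emph{stopping digits}. For
$\omega\in\Omega$, let $L(\omega)$ be the first generation whose stopping
digit is not in $\{1,2,3\}$, and put $L(\omega)=N$ if there is none. The
event $\{L\ge j\}$ has probability $2^{-j}$ and depends only on the
stopping digits of generations less than $j$.

On $\{0,\dots,5\}$, let $u=\one_{\{1\}}-\one_{\{3\}}$ and
$v=\one_{\{2\}}-\one_{\{4\}}$. Thus
\begin{equation}\label{eq:uv}
\E u=\E v=0,\qquad uv=0,\qquad u=v=0\ \text{ on }\{0,5\}.
\end{equation}
Let $e_1,\dots,e_m$ be the standard basis of $\R^m$. For a position $t$
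of generation $j$ and type $k\le m$, set
\[
a_t=\varepsilon\alpha^{-j}\one_{\{L\ge j\}}u(\omega_t)e_k,\qquad
b_t=\varepsilon\beta^{-j}\one_{\{L\ge j\}}v(\omega_t)e_k.
\]
For type $m+1$, set $a_t=b_t=0$. In every case $a_t$ and $b_t$ depend only
on $\omega_1,\dots,\omega_t$. Finally, let
\[
A=\sum_ta_t,\qquad B=\sum_tb_t,\qquad C=\sum_{s<t}b_t\cdot a_s.
\]

\subsection{The weight}
Define the $(m+2)\times(m+2)$ matrix
\[
U(\omega)=
\begin{pmatrix}\alpha^{-L}&0&0\\0&\Id_m&0\\0&0&\beta^{L}\end{pmatrix}
\begin{pmatrix}1&0&0\\-A&\Id_m&0\\C&-B^*&1\end{pmatrix}.
\]
A prime will indicate evaluation at a second point $\omega'$. Matrix
multiplication gives
\begin{equation}\label{eq:quot}
U(\omega)U(\omega')^{-1}=
\begin{pmatrix}
\alpha^{L'-L}&0&0\\
\alpha^{L'}(A'-A)&\Id_m&0\\
\beta^L\alpha^{L'}F&\beta^L(B'-B)^*&\beta^{L-L'}
\end{pmatrix},
\end{equation}
where
\begin{equation}\label{eq:F}
\begin{aligned}
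F&=C-B\cdot A'+B'\cdot A'-C'\\
&=\sum_{s<t}b_t\cdot(a_s-a_s')+\sum_{s\ge t}(b_t'-b_t)\cdot a_s'.
\end{aligned}
\end{equation}
We shall use two consequences of this formula.
\begin{enumerate}[\rm (F1)]
\item If $\omega$ and $\omega'$ agree before position $t_0$, both sums in
\eqref{eq:F} may be restricted to $s,t\ge t_0$.
\item Once all stopping digits are given, each of the products
$b_t\cdot a_s$, $b_t\cdot a_s'$, $b_t'\cdot a_s'$ is a constant times $v$
of a digit in position $t$ times $u$ of a digit in position $s$. It
vanishes unless $s$ and $t$ have the same type $k\le m$.
\end{enumerate}

For an integer $l\ge1$ and $x\in\R$, put
\[
\omega_t(x)=\lfloor6^{lt}x\rfloor\bmod6,\qquad
W(x)=\bigl(U(\omega(x))^*U(\omega(x))\bigr)^{p/2}.
\]
This is a $1$-periodic step function, and $\omega(x)$ is uniformly
distributed for $x\in[0,1)$. By polar decomposition,
$\|W(x)^{1/p}W(y)^{-1/p}\|_{\op}$ is the norm of \eqref{eq:quot} at
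$\omega=\omega(x)$, $\omega'=\omega(y)$.

\subsection{The \texorpdfstring{$A_p$}{Ap} estimate}

\begin{proposition}\label{prop:Ap}
We have $[W]_{A_p}\le C_pK^p$, uniformly in $m$, $N$ and $l$.
\end{proposition}

\begin{proof}
Let $I,I'$ be equal or adjacent $6$-adic intervals of the same length, at
most $1$. Choose $x\in I$ and $y\in I'$ uniformly and independently, and
write
\[
\|G\|_{p,q}=\bigl(\E_x(\E_y|G|^q)^{p/q}\bigr)^{1/p}.
\]
Every interval of length at most $1$ is covered by two adjacent $6$-adic
intervals of comparable length, and longer intervals reduce to $[0,1)$ by
periodicity. It thus suffices to show that each block of \eqref{eq:quot}
has $\|\cdot\|_{p,q}$ norm $\lesssim K$.

The digits $\omega_t(x),\omega_t(y)$ with $6^{-lt}\ge|I|$ are fixed. The
others are independent and uniform, and we call them free. Let $t_0$ be
the first position at which the digits are free or differ. If there is no
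such position, \eqref{eq:quot} is the identity matrix. Otherwise, the rule
for adding $1$ in base $6$ shows that
\begin{equation}\label{eq:carry}
\text{every fixed digit after position $t_0$ belongs to }\{0,5\}.
\end{equation}
Let $j$ be the generation of $t_0$. If the common digits before $t_0$
force $L=L'<j$, then \eqref{eq:quot} is again the identity. Hence we may
assume that $L,L'\ge j$.

By \eqref{eq:carry}, each stopping digit after $t_0$ lies in $\{1,2,3\}$
with probability $0$ or $1/2$. Therefore
$\mathbb P(L\ge j+i)\le2^{1-i}$, and likewise for $L'$. Summing geometric
series and using \eqref{eq:param}, we obtain
\begin{equation}\label{eq:mom}
\E\beta^{p(L-j)}\le2K^p,\qquad \E\alpha^{q(L'-j)}\le2K^q.
\end{equation}
Only generations $\ge j$ contribute to $A-A'$, so
$|A-A'|\lesssim\varepsilon\sqrt m\,\alpha^{-j}\le\alpha^{-j}$. Similarly,
$|B-B'|\lesssim\beta^{-j}$. Together with \eqref{eq:mom}, this bounds all
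blocks except the lower left corner.

Condition on the stopping digits of $x$ and $y$. By (F1) and (F2),
$F=\sum_{k=1}^mF_k$, where $F_k$ depends only on digits of type $k$ in
positions $\ge t_0$. The $F_k$ are independent, and
$|F_k|\lesssim\varepsilon^2(\alpha\beta)^{-j}$. If $k$ is not the type of
$t_0$, then $F_k$ has mean zero by \eqref{eq:uv} and \eqref{eq:carry}.
With $r=\max\{p,q\}$, Hoeffding's inequality yields
\begin{equation}\label{eq:walk}
\E\bigl(|F|^r\mid\text{stopping digits}\bigr)^{1/r}
\lesssim\sqrt m\,\varepsilon^2(\alpha\beta)^{-j}
=K^{-1}(\alpha\beta)^{-j}.
\end{equation}
Let $\widetilde{\mathbb P}$ be the product probability with density
proportional to $\beta^{pL}\alpha^{qL'}$. This density depends only on the
stopping digits, so \eqref{eq:walk} also bounds
$\|F\|_{L^r(\widetilde{\mathbb P})}$. By Jensen's inequality and
\eqref{eq:mom},
\[
\|\beta^L\alpha^{L'}F\|_{p,q}
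\le(\E\beta^{pL})^{1/p}(\E\alpha^{qL'})^{1/q}
\|F\|_{L^r(\widetilde{\mathbb P})}\lesssim K.\qedhere
\]
\end{proof}

\section{The test functions and the lower bound}\label{sec:lower}

In this section $T$ is the Fourier multiplier $-i\xi_1/|\xi|$ on $\R^n$,
so $T=H$ when $n=1$. We regard $W$ as a function of $x_1$, which does not
change its characteristic. Let $I_0=[0,1)^n$.

\subsection{Separation of frequencies}
Identify functions on $\Omega$ with functions on $\mathbb T^M=[0,1)^M$
through $\omega_t=\lfloor6\theta_t\rfloor$. Let $\E_t$ be the conditional
expectation given $\theta_1,\dots,\theta_t$. Let $H^{\mathbb T}$ be the
periodic Hilbert transform, with kernel $\cot\pi(\theta-\theta')$, and let
$H_t$ denote its action in the variable $\theta_t$. The next lemma is a
form of the transference in \cite{Bou}.

\begin{lemma}\label{lem:transfer}
For vector functions $\mathbf f,\mathbf g$ on $\Omega$, let
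$f_l(x)=\mathbf f(\omega(x_1))\one_{I_0}(x)$ and define $g_l$ in the same
way. Then
\[
\lim_{l\to\infty}(Tf_l,g_l)
=\sum_{t=1}^M(H_t\E_t\mathbf f,\E_t\mathbf g)_{L^2(\mathbb T^M)}.
\]
\end{lemma}

\begin{proof}
The function $f_l$ arises from the substitution $\theta_t=6^{lt-1}x_1$.
This substitution turns a character $e^{2\pi i\mathbf k\cdot\theta}$ into
$e_\lambda=e^{2\pi i\lambda x_1}\one_{I_0}$, where
$\lambda=\sum_tk_t6^{lt-1}$. If $\mathbf k\ne0$, then $|\lambda|\to\infty$,
and eventually $\lambda$ has the sign $\sigma$ of the last nonzero $k_t$.
By Plancherel's theorem and dominated convergence,
$\|Te_\lambda+i\sigma e_\lambda\|_2\to0$. The operator $\sum_tH_t\E_t$
also multiplies this character by $-i\sigma$. Distinct characters give
orthogonal functions for large $l$. Since $T$ is skew-adjoint and
$(T\one_{I_0},\one_{I_0})=0$, the formula follows for all pairs of
characters, and hence for trigonometric polynomials.

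Each component of $\mathbf f$ and $\mathbf g$ is a finite sum of products
of bounded functions of one variable. Replace each factor by a Fej\'er
mean. The resulting $L^2$ errors tend to zero, on $\mathbb T^M$ and on
$I_0$, uniformly in $l$, because each $\theta_t$ is uniformly distributed.
The $L^2$ boundedness of both operators finishes the proof.
\end{proof}

\subsection{The pairing}
Set $\phi=(2^{1/p}\alpha)^L$, $\psi=(2^{1/q}\beta)^L$, and
\[
\mathbf f=\phi\,(1,\ A,\ B\cdot A-C),\qquad
\mathbf g=\psi\,(C,\ -B,\ 1).
\]
Then $U\mathbf f=(2^{L/p},0,0)$ and $(U^*)^{-1}\mathbf g=(0,0,2^{L/q})$.
Consequently,
\begin{equation}\label{eq:norms}
\|W^{1/p}f_l\|_p^p=\|W^{-1/p}g_l\|_q^q=\E2^L=N/2+1.
\end{equation}
Also $\mathbf f(\omega')\cdot\mathbf g(\omega)=\phi'\psi F$.

\begin{proposition}\label{prop:lower}
For all sufficiently large $l$,
\[
\|T\|_{L^p(W)\to L^p(W)}\gtrsim\sqrt m\,K^{p+q-1}.
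\]
\end{proposition}

\begin{proof}
Let $h(i)=(H^{\mathbb T}\one_{[0,1/6)},\one_{[i/6,(i+1)/6)})$. This
function is odd and $6$-periodic, so $h(3)=0$. Moreover $h(1)>0$, because
the kernel is positive on the relevant rectangle. It follows that
\[
\sum_{i,i'=0}^5h(i-i')v(i)u(i')=h(1)-h(-1)-h(3)+h(1)=3h(1)>0.
\]
The $t$th term in Lemma~\ref{lem:transfer} equals
$\sum_{i,i'}h(i-i')\,\E(\phi'\psi F)$. In this expectation $\omega$ and
$\omega'$ share uniform digits before position $t$, satisfy $\omega_t=i$
and $\omega_t'=i'$, and have independent uniform digits after position $t$.

The factors $\phi'$ and $\psi$ depend only on stopping digits. By (F1),
(F2) and \eqref{eq:uv}, the only part of $F$ that survives the expectation
is $-b_t\cdot a_t'$. Thus the term is zero if $t$ is a stopping position.
For any other position of generation $j$ it equals
\begin{equation}\label{eq:term}
-3h(1)\,\varepsilon^2(2\alpha\beta)^{-j}\,
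\E(\phi\mid L\ge j)\,\E(\psi\mid L\ge j)<0.
\end{equation}
Since $2^{-1/q}\alpha\ge1-K^{-q}$, we have, for $j\le N/2$,
\[
\E(\phi\mid L\ge j)\ge\frac12(2^{1/p}\alpha)^j
\sum_{i=0}^{N-j}(2^{-1/q}\alpha)^i\gtrsim K^q(2^{1/p}\alpha)^j.
\]
In the same way $\E(\psi\mid L\ge j)\gtrsim K^p(2^{1/q}\beta)^j$. So at
least $mN/2$ of the terms \eqref{eq:term} have absolute value
$\gtrsim\varepsilon^2K^{p+q}$. For large $l$ we conclude that
\[
|(Tf_l,g_l)|\gtrsim Nm\varepsilon^2K^{p+q}=N\sqrt m\,K^{p+q-1}.
\]
H\"older's inequality and \eqref{eq:norms} give the assertion.
\end{proof}

\section{A decomposition of vector-valued martingales}\label{sec:dec}

No weight appears in this section, and the notation of
Sections~\ref{sec:weight} and~\ref{sec:lower} is no longer in force.

\subsection{Trees}
Fix a dyadic grid and an integer $k\ge1$. The \emph{children} of a cube
$R$ are its dyadic subcubes whose side is $2^{-k}$ times that of $R$. Put
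\[
\Delta_Rf=\sum_{P\text{ child of }R}
(\langle f\rangle_P-\langle f\rangle_R)\one_P.
\]
A \emph{tree} $\cT$ with root $J_0$ is a finite family of cubes containing
$J_0$, in which every other member $J$ is a child of a member $\hat J$.
Children of members that are not themselves in $\cT$ are \emph{leaves};
they partition $J_0$. Unless stated otherwise, $I$, $J$ and $R$ range over
$\cT$. \emph{All constants in this section are independent of $k$, $n$,
$\cT$ and $d$.}

A \emph{transform} is an operator $S=\sum_RA_R$, where
$A_R=\Delta_RA_R\Delta_R$ is an integral operator whose scalar kernel is
bounded by $|R|^{-1}$.

Let $\cY(J)$ be the space of $\C^d$-valued functions satisfying
$\xi=\sum_{R\subseteq J}\Delta_R\xi$. For such $\xi$, define
\[
\Gamma_I(\xi)=\frac1{|I|}\sum_{R\subseteq I}\int
\Delta_R\xi\,(\Delta_R\xi)^*,\qquad
\|\xi\|_{\cY}=\max_{I\subseteq J}
\max\bigl\{\|\Gamma_I(\xi)\|_{\HS}^{1/2},\|\Delta_I\xi\|_\infty\bigr\}.
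\]
This is a norm, since $\|\Gamma_I(\xi)\|_{\HS}^{1/2}$ is the Schatten
$4$-norm of the map $e\mapsto\langle e,\xi-\langle\xi\rangle_I\rangle$
from $\C^d$ to $L^2(I,dx/|I|)$. Multiplying $\xi$ by a constant
contraction does not increase it. We shall also use that
$0\le X\le Z$ implies $\|X\|_{\HS}\le\|Z\|_{\HS}$.

\subsection{A John--Nirenberg estimate in two variables}

\begin{lemma}\label{lem:JN}
Let $\xi,\zeta\in\cY(J)$ have norm at most $1$. Let $\mu,\nu$ be
absolutely continuous positive measures with $\mu(R),\nu(R)\le|R|$ for all
$R\in\cT$. For every even integer $s\ge2$,
\[
\int_J\int_J|\langle\xi(x),\zeta(y)\rangle|^s\,d\nu(y)\,d\mu(x)
\le C_s|J|^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Lebesgue measure.}
Put $X_R=\Delta_R\xi(\Delta_R\xi)^*$ and $X=\sum_RX_R$, and define $Z$
from $\zeta$ in the same way. For $r\ge1$ let
\[
G_r=\sum_{J\supseteq R_1\supseteq\dots\supseteq R_r}
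\fint_JX_{R_1}\otimes\dots\otimes X_{R_r}.
\]
Then $G_1=\Gamma_J(\xi)$. Suppose $r\ge2$. On a child $P$ of $R_{r-1}$
the first $r-1$ factors are constant. The average over $P$ of
$\sum_{R_r\subseteq R_{r-1}}X_{R_r}$ is $X_{R_{r-1}}|_P+\Gamma_P(\xi)$,
where $\Gamma_P=0$ for a leaf. Hence $G_r=\sum_iY_i\otimes Y_i'$ with
$Y_i,Y_i'\ge0$, $\sum_iY_i=G_{r-1}$ and $\|Y_i'\|_{\HS}\le2$. Since
$\tr(Y_iY_j)\ge0$,
\[
\|G_r\|_{\HS}^2=\sum_{i,j}\tr(Y_iY_j)\tr(Y_i'Y_j')
\le4\|G_{r-1}\|_{\HS}^2.
\]
The cubes containing a given point are nested. So
$\langle X^{\otimes r}\rangle_J$ is dominated by the sum of the $r!$
matrices obtained from $G_r$ by permuting the tensor factors, and
$\|\langle X^{\otimes r}\rangle_J\|_{\HS}\le2^rr!$. The same holds for $Z$.

Take $r=s/2$. The Burkholder--Gundy inequality for Hilbert space valued
martingales, applied in $x$ and then in $y$, gives
\begin{align*}
\fint_J\fint_J|\langle\xi(x),\zeta(y)\rangle|^s
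&\lesssim_s\fint_J\fint_J\bigl(\tr X(x)Z(y)\bigr)^r\\
&=\tr\bigl(\langle X^{\otimes r}\rangle_J
\langle Z^{\otimes r}\rangle_J\bigr)\lesssim_s1.
\end{align*}
Using $ee^*$ in place of $Z$, we also get
$\fint_J|\langle\xi,e\rangle|^s\lesssim_s1$ for every vector $|e|\le1$,
and likewise for $\zeta$.

\emph{Step 2: general measures.}
For a function $\varphi$ on $J$, let $E\varphi$ be equal on each leaf to
the average of $\varphi$ over the parent of that leaf. The set
$\{|E\varphi|>\lambda\}$ is covered by the maximal cubes $R\in\cT$,
$R\subseteq J$, with $|\langle\varphi\rangle_R|>\lambda$. The hypothesis
on $\mu$ and Doob's inequality therefore give
$\|E\varphi\|_{L^s(J,\mu)}\le2\|\varphi\|_{L^s(J)}$, and the same is true
for $\nu$.

Write $\xi=E\xi+\xi_1$ and $\zeta=E\zeta+\zeta_1$. On each leaf, $\xi_1$
and $\zeta_1$ are single martingale differences, so
$|\xi_1|,|\zeta_1|\le1$. The term $\langle E\xi(x),E\zeta(y)\rangle$ is
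controlled by Step 1 and the bound for $E$ in each variable. For the two
mixed terms, fix the variable of the bounded factor, and use the bound for
$E$ together with the last estimate of Step 1. The remaining term is at
most $1$.
\end{proof}

\subsection{The decomposition}

\begin{theorem}\label{thm:dec}
Let $f\in L^1(J_0;\C^d)$. There are a family $\cB\subseteq\cT$ and
finitely many cubes $J_i\in\cT$, numbers $c_i\ge0$ and functions
$\xi_i,\zeta_i\in\cY(J_i)$, $i\ge1$, such that
\begin{gather}
\sum_{R\in\cT\setminus\cB}\Delta_Rf(x)
=\sum_ic_i\fint_{J_i}\langle\xi_i(x),\zeta_i(y)\rangle f(y)\,dy,
\label{eq:dec}\\
\sum_{R\in\cB}|R|+\sum_ic_i|J_i|\le19\sqrt d\,|J_0|.\label{eq:mass}
\end{gather}
Moreover, $\|\zeta_i\|_{\cY}\le2$, and $\|S\xi_i\|_{\cY}\le4$ for every
transform $S$.
\end{theorem}

The proof begins with the determinant normalization of Lewis \cite{Lew}.
We then damp the martingale by a matrix exponential wherever its remaining
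covariance is too large. Accumulating positive matrices along the branches
of a tree is also the idea behind the Carleson embedding theorem of Culiuc
and Treil \cite{CT}. Here each exponential commutes with the covariance
that generates it, and this permits an exact computation of the total
damping.

\begin{proof}
\emph{Step 1: normalization.}
We may assume that $|J_0|=1$. Neither side of \eqref{eq:dec} changes if
$f$ is replaced by $\sum_R\Delta_Rf$, so let $0\ne f\in\cY(J_0)$. Passing
to a subspace, we may suppose that the values of $f$ span $\C^d$. The
statement is also invariant under multiplication of $f$ by a constant
invertible matrix.

Write $[f,\zeta]=\int f\zeta^*$. Let $\zeta_0$ maximize $|\det[f,\zeta]|$
on the unit ball of $\cY(J_0)$. The maximum is positive, because $[f,f]$
is invertible. We may thus normalize $f$ so that
\begin{equation}\label{eq:lewis0}
[f,\zeta_0]=d^{-1/2}\,\Id.
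\end{equation}
For $\|\zeta\|_{\cY}\le1$ and $t>0$, maximality gives
$|\det(\Id+t\sqrt d\,[f,\zeta])|\le(1+t)^d$. Differentiating at $t=0$ and
multiplying $\zeta$ by a unimodular constant, we obtain
\begin{equation}\label{eq:lewis}
|\tr[f,\zeta]|\le\sqrt d\,\|\zeta\|_{\cY}\qquad(\zeta\in\cY(J_0)).
\end{equation}

\emph{Step 2: a fixed point.}
Let $\Lambda=\sqrt d/\min_{J}|J|$. To $\eta\in\cY(J_0)$ associate
\begin{gather*}
\eta_R=\Delta_R\eta,\qquad m_R=\langle|\eta_R|\rangle_R,\qquad
\tau_R(x)=\frac1{(1+|\eta_R(x)|)(1+m_R)},\\
D_R=\int\tau_R\,\eta_R\eta_R^*,\qquad
\Sigma_J=\frac1{|J|}\sum_{R\subseteq J}D_R,\qquad
c_J=\Lambda\,(\|\Sigma_J\|_{\HS}-1)_+ .
\end{gather*}
Define $\Theta_J=\Theta_{\hat J}\,e^{c_J\Sigma_J}$, starting from
$\Theta_{\hat J_0}=\Id$. All these quantities depend continuously on
$\eta$, and each $\Theta_J^{-1}$ is a contraction. Hence
$\eta\mapsto\sum_R\Theta_R^{-1}\Delta_Rf$ maps the finite-dimensional ball
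$\{\|\eta\|_2\le\|f\|_2\}$ continuously into itself. By Brouwer's theorem
we can choose $\eta$ with
\begin{equation}\label{eq:fixed}
\Delta_Rf=\Theta_R\eta_R\qquad(R\in\cT).
\end{equation}
Fix this $\eta$ and put $\sigma=\max_J\|\Sigma_J\|_{\HS}$.

\emph{Step 3: the functions $\zeta^J$.}
For $R\subseteq J$ and $z\in\C$, let $P_{J,R}(z)$ be the product of the
matrices $e^{-zc_I\Sigma_I}$ over $R\subseteq I\subsetneq J$, with larger
cubes on the left. In particular $P_{J,J}=\Id$. These products are
contractions when $\operatorname{Re}z\ge0$, and
$P_{J,R}(1)^*=\Theta_R^{-1}\Theta_J$. We claim that
\begin{align}
\sum_{R\subseteq J}P_{J,R}(z)D_RP_{J,R}(z)^*&\le|J|\Sigma_J
\qquad(\operatorname{Re}z\ge0),\label{eq:ind1}\\
\sum_{R\subseteq J}\Theta_RD_R\Theta_R^{-1}
&=|J|\,\Theta_J\Sigma_J\Theta_J^{-1}.\label{eq:ind2}
\end{align}
Both follow by induction from the smallest cubes upwards. Indeed,
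$|J|\Sigma_J=D_J+\sum_I|I|\Sigma_I$, where $I$ runs over the children of
$J$ in $\cT$. Since $\Sigma_I$ commutes with its exponentials, each such
$I$ satisfies
\[
e^{-zc_I\Sigma_I}\,\Sigma_I\,e^{-\bar zc_I\Sigma_I}\le\Sigma_I,\qquad
\Theta_I\Sigma_I\Theta_I^{-1}=\Theta_J\Sigma_I\Theta_J^{-1},
\]
and these relations give the two inductive steps.

Let $w_R=\tau_R\eta_R-\langle\tau_R\eta_R\rangle_R\one_R$. This function
lies in the range of $\Delta_R$, and
\[
|w_R|\le2,\qquad\int w_Rw_R^*\le D_R,\qquad\int\eta_Rw_R^*=D_R.
\]
Set $\zeta^J(z)=\sum_{R\subseteq J}P_{J,R}(z)w_R\in\cY(J)$. For
$R\subseteq I\subseteq J$ we have $P_{J,R}=P_{J,I}P_{I,R}$. Applying
\eqref{eq:ind1} on each $I\subseteq J$, we get
\begin{equation}\label{eq:zeta}
\|\zeta^J(z)\|_{\cY}\le\max\{2,\sqrt\sigma\}
\qquad(\operatorname{Re}z\ge0).
\end{equation}
From \eqref{eq:fixed} and \eqref{eq:ind2},
\begin{equation}\label{eq:repr}
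[f,\zeta^J(1)]=\sum_{R\subseteq J}\Theta_RD_R\Theta_R^{-1}\Theta_J
=|J|\,\Theta_J\Sigma_J.
\end{equation}

\emph{Step 4: the total damping.}
The function $\Psi(z)=e^{-zc_{J_0}\Sigma_{J_0}}\zeta^{J_0}(z)$ is entire
and obeys the bound \eqref{eq:zeta}. Cauchy's estimate on $|z-1|\le1$
gives $\|\Psi'(1)\|_{\cY}\le\max\{2,\sqrt\sigma\}$. By the product rule,
\[
-\Psi'(1)=\sum_Jc_J\,(\Theta_J^*)^{-1}\Sigma_J\,\zeta^J(1).
\]
Thus \eqref{eq:repr} yields
$[f,-\Psi'(1)]=\sum_Jc_J|J|\Theta_J\Sigma_J^2\Theta_J^{-1}$. Taking traces
and using \eqref{eq:lewis}, we find
\[
\sum_Jc_J|J|\,\|\Sigma_J\|_{\HS}^2\le\sqrt d\,\max\{2,\sqrt\sigma\}.
\]
If $\sigma>4$, a cube attaining $\sigma$ has $c_J|J|\ge3\sqrt d$, which
contradicts this inequality. So $\sigma\le4$. Since $c_J>0$ only when
$\|\Sigma_J\|_{\HS}>1$, we conclude that
\begin{equation}\label{eq:damp}
\sum_Jc_J|J|\le2\sqrt d,\qquad\|\zeta^J(1)\|_{\cY}\le2.
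\end{equation}

\emph{Step 5: conclusion.}
Let $\cB=\{R:m_R>1\}$. The function $t^2/(1+t)$ is convex, so
$\tr D_R\ge|R|m_R^2/(1+m_R)^2\ge|R|/4$ for $R\in\cB$. Therefore
\begin{equation}\label{eq:bad}
\sum_{R\in\cB}|R|\le4\tr\Sigma_{J_0}\le4\sqrt d\,\sigma\le16\sqrt d.
\end{equation}
Put $\eta^J=\sum_{R\subseteq J,\,R\notin\cB}\eta_R$, and let
$S=\sum_RA_R$ be a transform. For $R\notin\cB$ we have
$|A_R\eta_R|\le m_R\le1$. For every vector $e$, the Cauchy--Schwarz
inequality also gives
\[
|\langle A_R\eta_R(x),e\rangle|^2
\le\fint_R\tau_R^{-1}\fint_R\tau_R|\langle\eta_R,e\rangle|^2
\le\frac4{|R|}\langle D_Re,e\rangle.
\]
Hence $\Gamma_I(S\eta^J)\le4\Sigma_I$ and $\|S\eta^J\|_{\cY}\le4$.

Telescoping $\Theta_R$ in \eqref{eq:fixed}, we obtain
\[
\sum_{R\notin\cB}\Delta_Rf
=\eta^{J_0}+\sum_J(\Theta_J-\Theta_{\hat J})\eta^J
=\eta^{J_0}+\sum_Jc_J\Theta_J\Sigma_JL_J\eta^J,
\]
where $L_J=\int_0^1e^{-tc_J\Sigma_J}\,dt$ is a contraction. Note that
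$[f,\zeta]e=\int\langle e,\zeta(y)\rangle f(y)\,dy$. By \eqref{eq:lewis0}
and \eqref{eq:repr}, the last display is therefore \eqref{eq:dec}, with
$(J_i,c_i,\xi_i,\zeta_i)$ running over
\[
(J_0,\sqrt d,\eta^{J_0},\zeta_0)\quad\text{and}\quad
(J,c_J,L_J\eta^J,\zeta^J(1)),\quad J\in\cT.
\]
Finally, \eqref{eq:mass} follows from \eqref{eq:damp} and \eqref{eq:bad}.
\end{proof}

\section{From Haar shifts to Calder\'on--Zygmund operators}
\label{sec:upper}

Let $W\in A_p$ be a $d\times d$ weight on $\R^n$, and put
\[
V=W^{1/p},\qquad K=[W]_{A_p}^{1/p},\qquad
\rho(x,y)=\|V(x)V(y)^{-1}\|_{\op}.
\]
Both $\|V\|_{\op}^p$ and $\|V^{-1}\|_{\op}^q$ are locally integrable, so
$C_c^1(\R^n;\C^d)$ is dense in $L^p(W)$ and in its dual $L^q(W^{-q/p})$.
Fix $f,g$ in this class, and set $\tilde f=|Vf|$ and $\tilde g=|V^{-1}g|$.
We normalize so that $\|\tilde f\|_p=\|\tilde g\|_q=1$. Note that
\begin{equation}\label{eq:point}
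|\langle f(y),g(x)\rangle|\le\rho(x,y)\tilde f(y)\tilde g(x).
\end{equation}

\subsection{Reverse H\"older estimates and sparse sums}
We use the sharp reverse H\"older inequality \cite[Theorem~2.3]{HPR} in
the following form. There is $0<c<1$, depending only on $n$ and $p$, such
that $\langle w\rangle_{1+\delta,I}\le2\langle w\rangle_I$ whenever
$r\in\{p,q\}$, $w\in A_r$ is scalar, and $0<\delta\le c/[w]_{A_r}$.
Define $p_0<p$ and $q_0<q$ through their conjugate exponents,
\[
p_0'=q(1+cK^{-q}),\qquad q_0'=p(1+cK^{-p}).
\]
A family of cubes is \emph{sparse} if its members $I$ contain pairwise
disjoint sets of measure at least $|I|/2$.

\begin{lemma}\label{lem:RH}
For every cube $I$ and every sparse family $\mathcal S$,
\begin{gather}
\Bigl(\fint_I\langle\rho(x,\cdot)\rangle_{p_0',I}^{q_0'}\,dx
\Bigr)^{1/q_0'}\le4K,\label{eq:RH}\\
\sum_{I\in\mathcal S}|I|\langle\tilde f\rangle_{p_0,3I}
\langle\tilde g\rangle_{q_0,I}\lesssim K^{p+q-2}.\label{eq:sparse}
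\end{gather}
\end{lemma}

\begin{proof}
For $x\in\R^n$ let $w_I(x)=\langle\rho(x,\cdot)\rangle_{q,I}$, so that
$\langle w_I\rangle_{p,I}\le K$. From
$\rho(x,y)\le\rho(x,z)\rho(z,y)$ we get $w_I(x)\le\rho(x,z)w_I(z)$.
Dividing by $\rho(x,z)$ and taking the $L^p$ average over $z\in I$ shows
that $[\rho(x,\cdot)^q]_{A_q}\le K^q$. Dividing instead by $w_I(z)$ and
applying \eqref{eq:Ap} on an arbitrary cube shows that
$[w_I^p]_{A_p}\le K^p$. In particular $K\ge1$. The reverse H\"older
inequality, applied first in $y$ and then in $x$, proves \eqref{eq:RH}.

Let $\mathsf M$ be the Hardy--Littlewood maximal operator. The sum in
\eqref{eq:sparse} is at most
$2\|(\mathsf M\tilde f^{p_0})^{1/p_0}\|_p
\|(\mathsf M\tilde g^{q_0})^{1/q_0}\|_q$. With $\delta=cK^{-q}$ we have
$p/p_0-1\asymp\delta$ and $1/p_0\le1/p+\delta$. So the first norm is
$\lesssim\delta^{-1/p_0}\lesssim\delta^{-1/p}\asymp K^{q-1}$. In the same
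way the second is $\lesssim K^{p-1}$.
\end{proof}

\subsection{Haar shifts and paraproducts}

\begin{proposition}\label{prop:sqrt}
Every Calder\'on--Zygmund operator satisfies
$|(Tf,g)|\lesssim\sqrt d\,K^{p+q-1}$.
\end{proposition}

\begin{proof}
We apply Hyt\"onen's representation theorem \cite{Hy12,Hy17} to each
component. It expresses $(Tf,g)$ as an average, over dyadic grids, of
\[
(\Pi_{b_1}f,g)+(f,\Pi_{b_2}g)+\sum_{i,j\ge0}\lambda_{ij}(S^{ij}f,g).
\]
Here $|\lambda_{ij}|\lesssim2^{-\delta\max\{i,j\}}$ for some
$\delta=\delta(T)>0$. The operator
$\Pi_bf=\sum_R\langle f\rangle_R\Delta_Rb$ is the dyadic paraproduct, with
$k=1$ in the definition of $\Delta_R$, and
$\|b_1\|_{\mathrm{BMO}}+\|b_2\|_{\mathrm{BMO}}\lesssim1$. Each $S^{ij}$ is
a cancellative Haar shift. Up to a factor depending on $n$, it is a sum
$\sum_RA_R$ over the grid, where $A_R=\Delta_RA_R\Delta_R$ with
$k=\max\{i,j\}+1$, and the kernel of $A_R$ is bounded by $|R|^{-1}$.

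Split each shift into $k$ parts according to the generation of $R$ modulo
$k$. It suffices to prove the asserted bound, uniformly in $k$, for one
such part and for the paraproducts. The sums over $R$ converge in $L^2$,
so we may take them finite. After adding zero terms, we may assume that
they run over finitely many trees with disjoint roots.

\emph{Step 1: stopping cubes.}
Declare the roots principal. Below a principal cube $I$, declare principal
the maximal cubes $R$ of the given tree for which
\[
\langle\tilde f^{p_0}\rangle_R>4\langle\tilde f^{p_0}\rangle_I
\quad\text{or}\quad
\langle\tilde g^{q_0}\rangle_R>4\langle\tilde g^{q_0}\rangle_I.
\]
They cover at most half of $I$, so the principal cubes form a sparse
family. Fix a principal cube $I$, and let $\cT$ consist of the cubes whose
smallest principal ancestor is $I$, including $I$ itself. This is a tree
with root $I$. Put
$\chi=K\langle\tilde f\rangle_{p_0,I}\langle\tilde g\rangle_{q_0,I}$. By
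\eqref{eq:sparse}, it is enough to show that the terms with $R\in\cT$
contribute
\begin{equation}\label{eq:local}
O\bigl(\sqrt d\,\chi\,|I|\bigr).
\end{equation}
They vanish if $\chi=0$. Otherwise define
\[
d\mu=\frac{\tilde g^{q_0}\,dx}{4\langle\tilde g^{q_0}\rangle_I},\qquad
d\nu=\frac{\tilde f^{p_0}\,dy}{4\langle\tilde f^{p_0}\rangle_I}.
\]
Then $\mu(R),\nu(R)\le|R|$ for $R\in\cT$. Let $s$ be the least even
integer with $s\ge\max\{p,q\}$. By \eqref{eq:point}, \eqref{eq:RH} and
H\"older's inequality, every $J\in\cT$ and every scalar kernel $\kappa$
satisfy
\begin{equation}\label{eq:kernel}
\begin{aligned}
\fint_J\fint_J|\kappa(x,y)\langle f(y),g(x)\rangle|
&\le4K\Bigl(\fint_J\langle\kappa(x,\cdot)\tilde f\rangle_{p_0,J}^{q_0}\,
\tilde g(x)^{q_0}dx\Bigr)^{1/q_0}\\
&\lesssim\chi\Bigl(\frac1{|J|^2}\int_J\int_J|\kappa|^s\,d\nu\,d\mu
\Bigr)^{1/s}.
\end{aligned}
\end{equation}

\emph{Step 2: shifts.}
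Apply Theorem~\ref{thm:dec} to $f$ and $\cT$, and let
$S=\sum_{R\in\cT}A_R$. Then
\[
Sf(x)=\sum_{R\in\cB}A_Rf(x)
+\sum_ic_i\fint_{J_i}\langle S\xi_i(x),\zeta_i(y)\rangle f(y)\,dy.
\]
For $R\in\cB$, estimate \eqref{eq:kernel} with $|\kappa|\le1$ gives
$|(A_Rf,g)|\lesssim\chi|R|$. By \eqref{eq:kernel} and Lemma~\ref{lem:JN},
the $i$th term contributes $\lesssim\chi c_i|J_i|$ to $(Sf,g)$. Now
\eqref{eq:local} follows from \eqref{eq:mass}.

\emph{Step 3: paraproducts.}
Here $k=1$. Hence $2^{-n}\sum_{R\in\cT}\Delta_R$ is a transform, and
Theorem~\ref{thm:dec} gives $\|\xi_i\|_{\cY}\le2^{n+2}$. Let $\Pi$ be the
part of the paraproduct with $R\in\cT$. It is itself a dyadic paraproduct
with a symbol of bounded dyadic BMO norm, so
$\|\Pi\|_{L^s\to L^s}\lesssim1$. Its output is constant on leaves, and
\[
\Pi f=\Pi\Bigl(\langle f\rangle_I\one_I+\sum_{R\in\cB}\Delta_Rf
+\sum_ic_i\fint_{J_i}\langle\xi_i(\cdot),\zeta_i(y)\rangle f(y)\,dy\Bigr).
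\]
Apart from the coefficients $c_i$, every term in the parentheses has the
form $\fint_J\kappa(\cdot,y)f(y)\,dy$ with $J\in\cT$. The kernel $\kappa$
is supported in $J\times J$, is constant on products of leaves, and
satisfies $\fint_J\fint_J|\kappa|^s\lesssim1$. For the last group of terms
this is Lemma~\ref{lem:JN} with Lebesgue measure.

Applying $\Pi$ in the first variable preserves these three properties. For
the support, note that either $J=I$ or $\kappa(\cdot,y)$ has mean zero.
Each leaf $P$ satisfies $\mu(P),\nu(P)\le2^n|P|$, so the right-hand side of
\eqref{eq:kernel} is $\lesssim\chi$ for each of the new kernels. By
\eqref{eq:mass}, we again obtain \eqref{eq:local}. For $(f,\Pi_{b_2}g)$ we
decompose $g$ in place of $f$ and use \eqref{eq:kernel} for the transposed
kernels.
\end{proof}

\subsection{Large matrices}
When $d>K^2$, it is better to freeze the weight at a random point of each
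cube.

\begin{proposition}\label{prop:large}
Every Calder\'on--Zygmund operator satisfies $|(Tf,g)|\lesssim K^{p+q}$.
\end{proposition}

\begin{proof}
For a cube $I$ and $x\in I$, set
\[
\mathcal M_Ih(x)=|T(h\one_{3I})(x)|
+\sup_{P\ni x}\|T(h\one_{3I\setminus3P})\|_{L^\infty(P)},
\]
where $P$ runs over the dyadic subcubes of $I$. On scalar functions this
operator is of weak type $(1,1)$, uniformly in $I$
\cite[Section~3]{Ler}. Kolmogorov's inequality gives
\begin{equation}\label{eq:kolm}
\langle\mathcal M_Ih\rangle_{1/2,I}\lesssim\langle|h|\rangle_{3I}.
\end{equation}
This extends to $\C^d$-valued $h$ with a constant independent of $d$.
Indeed, if $\gamma$ is a standard complex Gaussian vector, then $|e|^{1/2}$
is a fixed multiple of $\E|\langle e,\gamma\rangle|^{1/2}$. Hence
$(\mathcal M_Ih)^{1/2}\lesssim\E(\mathcal M_I\langle h,\gamma\rangle)^{1/2}$,
and the scalar bound and Jensen's inequality apply.

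Let $G(x)=\fint_I\bigl(\mathcal M_I(V(z)f)(x)\bigr)^{1/2}dz$. By
\eqref{eq:kolm} and \eqref{eq:RH},
\[
\langle G\rangle_I^2\lesssim
\fint_I\fint_{3I}\rho(z,y)\tilde f(y)\,dy\,dz
\lesssim K\langle\tilde f\rangle_{p_0,3I}.
\]
Let $P$ run over the maximal dyadic subcubes of $I$ with
$\langle G\rangle_P>2\langle G\rangle_I$. They cover at most half of $I$.
Put
\[
u_I=T(f\one_{3I})\one_I-\sum_PT(f\one_{3P})\one_P.
\]
For almost every $x\in I$ outside these cubes,
$\fint_I|V(z)u_I(x)|^{1/2}dz\le G(x)\le2\langle G\rangle_I$. For $x\in P$
the same integral is at most
$\langle G\rangle_P\le2^{n+1}\langle G\rangle_I$.

For any vector $e$ we have $|V(x)e|\le\rho(x,z)|V(z)e|$. Take fourth roots,
average in $z$, and use the Cauchy--Schwarz and Jensen inequalities to get
\[
|V(x)e|\le\fint_I\rho(x,z)\,dz\,
\Bigl(\fint_I|V(z)e|^{1/2}dz\Bigr)^2.
\]
We apply this with $e=u_I(x)$ and use \eqref{eq:RH} once more:
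\[
\int_I|\langle u_I,g\rangle|
\lesssim\langle G\rangle_I^2\int_I\fint_I\rho(x,z)\tilde g(x)\,dz\,dx
\lesssim K^2|I|\langle\tilde f\rangle_{p_0,3I}
\langle\tilde g\rangle_{q_0,I}.
\]
Start with a cube containing the supports of $f$ and $g$, and repeat the
construction on every $P$. This produces a sparse family $\mathcal S$ with
$Tf=\sum_{I\in\mathcal S}u_I$ almost everywhere on the initial cube. The
proposition follows from \eqref{eq:sparse}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have
\[
\frac{p+q-1}p=1+\frac1{p(p-1)}.
\]
Propositions~\ref{prop:sqrt} and~\ref{prop:large}, together with density
and duality, give
\[
\|T\|_{L^p(W)\to L^p(W)}\lesssim\min\{\sqrt d,K\}\,K^{p+q-1}
=\mathcal N_p(d,[W]_{A_p}).
\]
This proves (ii).

For (i), permuting coordinates reduces us to the operator of
Section~\ref{sec:lower}. If $Q$ is bounded in terms of $n$ and $p$, then so
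is $\mathcal N_p(d,Q)$, and $W=\Id$ suffices. For $d=2$ and large $Q$, the
assertion is \eqref{eq:two}, which we quote from \cite{JQWX,BYY1}.

Now let $d\ge3$. With $C_p$ as in Proposition~\ref{prop:Ap}, suppose that
$K=(Q/C_p)^{1/p}\ge4$, and take $m=\min\{d-2,\lfloor K^2\rfloor\}$. The
weight of Section~\ref{sec:weight} has characteristic at most $Q$. Extend
it to size $d$ by an identity block. The characteristic does not change,
because \eqref{eq:quot} already has an identity block on its diagonal, and
the operator norm does not decrease. For large $l$,
Proposition~\ref{prop:lower} gives
\[
\|T\|_{L^p(W)\to L^p(W)}\gtrsim\sqrt m\,K^{p+q-1}
\asymp\mathcal N_p(d,Q).\qedhere
\]
\end{proof}

\end{document}
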